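\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{upgreek}
\usepackage{dsfont}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\tens}{\otimes}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\is}[2]{\langle{#1}\,|\,{#2}\rangle}
\newcommand{\ketbra}[2]{|{#1}\rangle\langle{#2}|}

\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Pol}{Pol}
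\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Linf}{\mathnormal{L}_\infty}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krajczok and So{\l}tan that the Toeplitz $\mathrm{C}^*$-algebra is not the algebra of functions on a compact quantum group. We show that such a quantum group would have only finitely many irreducible representations, because each of them contributes at least $1$ to a convergent series. The tools are the orthogonality relations for matrix elements, the largest eigenvalue of a compact operator, and Bessel's inequality.
\end{abstract}

\title{Bessel's inequality shows that the quantum disk is not a quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Haar measure of an infinite compact group has no atoms. Similarly, the regular representation of an infinite discrete group has no irreducible subrepresentations (\cite[Proposition 7.A.4]{BH}). In both cases the reason is that a convergent series cannot have infinitely many terms bounded below by the same positive number.

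In this paper we apply this principle to the question of which \emph{quantum spaces} carry the structure of a compact quantum group (see \cite{without,when} for early results). Our subject is the quantum disk $\UU$ of Klimek and Lesniewski (\cite{KL}). Its algebra of functions $\C(\UU)$ is the \emph{Toeplitz algebra} $\cT$, generated by the unilateral shift on $\sH=\ell_2(\ZZ_+)$. Krajczok and So{\l}tan proved in \cite{disk} that there is no compact quantum group $\GG$ with $\C(\GG)\cong\cT$, and our aim is a simpler proof of their theorem. About $\cT$ we need only that it contains the algebra $\cK$ of compact operators on $\sH$ and that $\cT/\cK\cong\C(\TT)$ is commutative (\cite[Chapter V]{Davidson}).

The proof in \cite{disk} shows that $\GG$ would both be and not be of Kac type. It uses the Plancherel theory of type $\mathrm{I}$ quantum groups to implement the modular and scaling groups on $\sH$, and a Fredholm argument to bound the operator implementing the latter. Chirvasitu, Krajczok and So{\l}tan removed the direct integrals and treated a larger class of algebras (\cite[Theorem 3.5]{CKS}). They retain the Kac dichotomy, both automorphism groups and the Fredholm argument, and also use co-amenability and the Stone--von Neumann theorem. The result for the disk can also be deduced from the later theorem that $\Linf(\GG)$ never has a direct summand of type $\mathrm{I}_\infty$ which is a factor (\cite[Section 6]{factor}). Most recently Krajczok proved that a second countable compact quantum group with inner scaling automorphisms is of Kac type (\cite{scaling}), which offers another route to one half of the original contradiction.

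Our argument makes no distinction between the Kac and non-Kac cases. It does not use the scaling group, Tomita--Takesaki theory, Fredholm operators, co-amenability or faithfulness of the Haar measure on $\C(\GG)$. We let $D$ be the density of the Haar measure on $\cK$ and let $\sF$ be the finite-dimensional eigenspace of $D$ for its largest eigenvalue. Every irreducible representation of $\GG$ turns out to have a column whose entries map $\sF$ into itself (Section \ref{sectD}). By Bessel's inequality only finitely many representations can do this (Section \ref{sectFinite}). Section \ref{sectOther} is not needed for the disk; it records what else the same argument proves.

Several ingredients are taken from earlier work. The operator $D$ and the fact that matrix elements shift its eigenspaces appear in \cite[Lemmas 10 and 11]{disk}, where $D$ is $D_\bullet^{-2}$. Obtaining $D$ by restricting the Haar measure to $\cK$ is the method of \cite[Lemma 3.9]{CKS}, and Lemma \ref{nonzero} is a weak form of \cite[Subsection 2.1]{disk}. The extreme eigenvalues of the operators $\uprho_\alpha$ recalled below have been exploited before, for instance in \cite{bounded,factor,invariants}. Our contribution is Corollary \ref{column} and its use in the counting argument. None of the results of these papers is assumed.

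Scalar products are linear in the second variable, and $\ketbra{\eta}{\xi}$ denotes the operator $\zeta\mapsto\is{\xi}{\zeta}\eta$. Until the end of Section \ref{sectFinite} we suppose that $\GG$ is a compact quantum group with $\C(\GG)\cong\cT$. We identify $\C(\GG)$ with $\cT\subset\B(\sH)$ and write $\bh$ for the Haar measure of $\GG$.

\section{First observations}\label{sectFirst}

\subsection{The matrix elements are orthogonal}\label{orth}

The following standard facts hold for every compact quantum group (\cite{pseudogroups,cqg}, see \cite[Theorem 1.4.3 and Sections 1.5--1.6]{NTbook}). They are all that we use from the general theory. Let $\Irr(\GG)$ be the set of equivalence classes of irreducible representations of $\GG$. One can choose in each class $\alpha$ a unitary matrix $U^\alpha=[U^\alpha_{i,j}]\in{M_{n_\alpha}}(\CC)\tens\C(\GG)$, together with a matrix $\uprho_\alpha=\operatorname{diag}(\uprho_{\alpha,1},\dotsc,\uprho_{\alpha,n_\alpha})$ with strictly positive diagonal entries, so that
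\begin{itemize}
\item the linear span $\Pol(\GG)$ of all the $U^\alpha_{i,j}$ is a dense $*$-subalgebra of $\C(\GG)$,
\item with $d_\alpha=\Tr(\uprho_\alpha)=\Tr(\uprho_\alpha^{-1})$ we have the \emph{orthogonality relations}
\begin{equation}\label{Schur}
\bh\bigl((U^\beta_{k,l})^*U^\alpha_{i,j}\bigr)=\delta_{\alpha,\beta}\delta_{i,k}\delta_{j,l}\frac{\uprho_{\alpha,i}^{-1}}{d_\alpha},\qquad
\bh\bigl(U^\alpha_{i,j}(U^\beta_{k,l})^*\bigr)=\delta_{\alpha,\beta}\delta_{i,k}\delta_{j,l}\frac{\uprho_{\alpha,j}}{d_\alpha}.
\end{equation}
\end{itemize}

By the first relation, the matrix elements are pairwise orthogonal for the form $(a,b)\mapsto\bh(a^*b)$, and their lengths are non-zero and at most $1$. Hence $\bh(a^*a)>0$ for non-zero $a\in\Pol(\GG)$, and Bessel's inequality gives
\begin{equation}\label{Bessel}
\sum_{\alpha\in\Irr(\GG)}\sum_{i,j=1}^{n_\alpha}\bigl|\bh(y^*U^\alpha_{i,j})\bigr|^2\leq\bh(y^*y),\qquad{y}\in\C(\GG).
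\end{equation}
Comparing the two relations we obtain the familiar formula
\begin{equation}\label{twist}
\bh(U^\alpha_{i,j}\,y)=\uprho_{\alpha,i}\uprho_{\alpha,j}\,\bh(y\,U^\alpha_{i,j}),\qquad{y}\in\C(\GG),
\end{equation}
first for $y=(U^\beta_{k,l})^*$ and then for all $y$ by linearity and density.

\subsection{The Haar measure does not vanish on $\cK$}

Like any positive functional on $\cK$, the restriction of $\bh$ is given by a positive trace class operator $D$ on $\sH$:
\[
\bh(y)=\Tr(Dy),\qquad{y}\in\cK.
\]

\begin{lemma}\label{nonzero}
The operator $D$ is non-zero.
\end{lemma}

\begin{proof}
Since $\cT$ is not commutative, the dense subalgebra $\Pol(\GG)$ contains a non-zero commutator $c=ab-ba$. We have $\bh(c^*c)>0$ because $c\in\Pol(\GG)$, and $c^*c\in\cK$ because $\cT/\cK$ is commutative.
\end{proof}

As $D$ is positive, compact and non-zero, $q=\|D\|>0$ is its largest eigenvalue and the eigenspace $\sF=\{\xi\in\sH\,|\,D\xi=q\xi\}$ is finite-dimensional.

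\section{The operator $D$ and representations of $\GG$}\label{sectD}

We regard $U^\alpha$ as a unitary operator on $\CC^{n_\alpha}\tens\sH$ and let $e_1,\dotsc,e_{n_\alpha}$ be the standard basis of $\CC^{n_\alpha}$.

\begin{proposition}\label{intertwine}
For any $\alpha\in\Irr(\GG)$ we have $(\uprho_\alpha^{-1}\tens{D})U^\alpha=U^\alpha(\uprho_\alpha\tens{D})$.
\end{proposition}

\begin{proof}
For $y\in\cK$ formula \eqref{twist} reads
\[
\Tr(DU^\alpha_{i,j}\,y)=\uprho_{\alpha,i}\uprho_{\alpha,j}\Tr(Dy\,U^\alpha_{i,j})=\uprho_{\alpha,i}\uprho_{\alpha,j}\Tr(U^\alpha_{i,j}Dy).
\]
Since $y$ is arbitrary, $\uprho_{\alpha,i}^{-1}DU^\alpha_{i,j}=\uprho_{\alpha,j}U^\alpha_{i,j}D$. This is the $(i,j)$ entry of the required identity.
\end{proof}

\begin{corollary}\label{column}
For any $\alpha\in\Irr(\GG)$ there is an index $j$ such that $U^\alpha_{i,j}\sF\subset\sF$ for all $i$.
\end{corollary}

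\begin{proof}
By Proposition \ref{intertwine} the unitary $U^\alpha$ conjugates the positive compact operator $\uprho_\alpha\tens{D}$ to $\uprho_\alpha^{-1}\tens{D}$. It therefore maps the eigenspace for the largest eigenvalue of the first operator onto the eigenspace for the largest eigenvalue of the second. These two eigenspaces are
\[
\operatorname{span}\{e_j\,|\,\uprho_{\alpha,j}\text{ is maximal}\}\tens\sF
\quad\text{and}\quad
\operatorname{span}\{e_i\,|\,\uprho_{\alpha,i}\text{ is minimal}\}\tens\sF.
\]
So if $\uprho_{\alpha,j}$ is maximal and $\xi\in\sF$, then $U^\alpha(e_j\tens\xi)=\sum_ie_i\tens{U^\alpha_{i,j}}\xi$ belongs to $\CC^{n_\alpha}\tens\sF$.
\end{proof}

\section{$\GG$ is finite}\label{sectFinite}

\begin{theorem}\label{finite}
The set $\Irr(\GG)$ has at most $q^{-1}\dim\sF$ elements.
\end{theorem}

\begin{proof}
Fix a unit vector $\xi\in\sF$. Given a unit vector $\eta\in\sF$, put $y=\ketbra{\eta}{\xi}\in\cK\subset\C(\GG)$. For $a\in\C(\GG)$ the operator $y^*a$ is compact, so
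\[
\bh(y^*a)=\Tr\bigl(D\ketbra{\xi}{\eta}a\bigr)=q\is{\eta}{a\xi}.
\]
In particular $\bh(y^*y)=q$, and \eqref{Bessel} becomes
\[
\sum_{\alpha\in\Irr(\GG)}\sum_{i,j=1}^{n_\alpha}\bigl|\is{\eta}{U^\alpha_{i,j}\xi}\bigr|^2\leq{q^{-1}}.
\]
Let $P$ be the orthogonal projection onto $\sF$. Summing over $\eta$ in an orthonormal basis of $\sF$ we get
\begin{equation}\label{series}
\sum_{\alpha\in\Irr(\GG)}\sum_{i,j=1}^{n_\alpha}\|PU^\alpha_{i,j}\xi\|^2\leq{q^{-1}}\dim\sF.
\end{equation}
On the other hand, for any $\alpha$ and the index $j$ provided by Corollary \ref{column},
\[
\sum_{i=1}^{n_\alpha}\|PU^\alpha_{i,j}\xi\|^2=\sum_{i=1}^{n_\alpha}\|U^\alpha_{i,j}\xi\|^2=\|U^\alpha(e_j\tens\xi)\|^2=1.
\]
Thus every $\alpha$ contributes at least $1$ to the left hand side of \eqref{series}.
\end{proof}

\begin{corollary}[\cite{disk}]\label{main}
No compact quantum group $\GG$ has $\C(\GG)$ isomorphic to the Toeplitz algebra.
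\end{corollary}

\begin{proof}
By Theorem \ref{finite} the dense subspace $\Pol(\GG)$ of $\C(\GG)$ would be finite-dimensional. Then $\C(\GG)$ would be finite-dimensional too, which $\cT$ is not.
\end{proof}

\section{Other quantum spaces}\label{sectOther}

The quotient $\cT/\cK$ played a role only in Lemma \ref{nonzero}, so the argument applies more widely. Below $\Linf(\HH)$ is the von Neumann algebra generated by $\C(\HH)$ in the GNS representation of the Haar measure, and $\cK(\sH')$ is the algebra of compact operators on a Hilbert space $\sH'$ of arbitrary dimension.

\begin{proposition}\label{general}
Let $\HH$ be a compact quantum group and let $A$ be either $\C(\HH)$ or $\Linf(\HH)$. Suppose that $A$ has a norm closed two-sided ideal isomorphic to some $\cK(\sH')$ on which the Haar measure is not identically zero. Then $A$ is finite-dimensional.
\end{proposition}

\begin{proof}
Formulas \eqref{Bessel} and \eqref{twist} hold for $\HH$ and all $y\in{A}$. For $A=\Linf(\HH)$ the second one follows from normality of the Haar measure and $\sigma$-weak density of $\Pol(\HH)$. Identify the ideal with $\cK(\sH')$. Its identity representation extends to a unital representation $\pi$ of $A$ on $\sH'$, and $ay=\pi(a)y$, $ya=y\pi(a)$ for $a\in{A}$ and $y\in\cK(\sH')$. The density $D$ of the Haar measure on $\cK(\sH')$ is non-zero by assumption. The proofs of Proposition \ref{intertwine}, Corollary \ref{column} and Theorem \ref{finite} now apply unchanged, with each $a\in{A}$ acting on $\sH'$ as $\pi(a)$. Hence $\Pol(\HH)$ is finite-dimensional, and so equal to $A$.
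\end{proof}

This recovers two known generalizations of Corollary \ref{main}. First, suppose that $\C(\HH)$ is non-commutative and has an ideal $\bigoplus_\lambda\cK(\sH_\lambda)$ with commutative quotient. By the proof of Lemma \ref{nonzero} the Haar measure is non-zero on this ideal, hence on one of its summands, so $\C(\HH)$ is finite-dimensional. For finitely many summands this is \cite[Theorem 3.5]{CKS}.

Second, suppose that $\Linf(\HH)$ has a non-zero direct summand $\B(\sH')$. The Haar measure is faithful on $\Linf(\HH)$, so Proposition \ref{general} applies to the ideal $\cK(\sH')$, and $\Linf(\HH)$ is finite-dimensional. This combines the result of \cite[Section 6]{factor}, where $\dim\sH'=\infty$, with that of \cite[Theorem 3.4]{DKSS}, where $\dim\sH'<\infty$.

\end{document}
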